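# A short proof of the accuracy theorem for continually released private synthetic data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bun, Gaboardi, Neunhoeffer and Zhang gave an algorithm that continually releases differentially private synthetic data preserving all sliding-window histograms. Their main theorem says that the errors introduced to keep successive releases consistent do not accumulate. We give a short proof for the same algorithm, with the same constants and for all parameters. In place of their exponential-size expansion of the error, we use one invariant: the error vector stays subgaussian, by the parallelogram law. The new proof also avoids three invalid steps in the published one.

## 1. The theorem

Logarithms are natural. Fix integers $1\le k\le T$ and $n_{\rm pad}\ge 0$, and a privacy parameter $\rho>0$. Put
$$R=T-k+1,\qquad \sigma^2=\frac{R}{2\rho}.$$

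Each of $n$ people reports one bit per round. For $k\le t\le T$ and $s\in\{0,1\}^k$, let $C^t_s$ be the number of people whose last $k$ bits at time $t$ spell $s$. Consecutive windows overlap, so for $t>k$ and $z\in\{0,1\}^{k-1}$,
$$C^t_{z0}+C^t_{z1}=C^{t-1}_{0z}+C^{t-1}_{1z}.\tag{1}$$

Algorithm 1 of [1] forms the noisy counts $\hat C^t_s=C^t_s+n_{\rm pad}+N^t_s$. The $N^t_s$ are independent discrete Gaussians, with $\Pr[N=j]\propto e^{-j^2/2\sigma^2}$ for $j\in\mathbb Z$. The synthetic counts start at $p^k_s=\hat C^k_s$. For $t>k$ and each $z$, they are
$$p^t_{z0}=\hat C^t_{z0}+\Delta_z+b_z,\qquad p^t_{z1}=\hat C^t_{z1}+\Delta_z-b_z,$$
where
$$\Delta_z=\tfrac12\big(p^{t-1}_{0z}+p^{t-1}_{1z}-\hat C^t_{z0}-\hat C^t_{z1}\big).$$
Here $b_z=0$ if $\Delta_z$ is an integer, and otherwise $b_z=\pm\frac12$ according to a fresh fair coin.

Among the synthetic records ending in $z$, the algorithm extends $p^t_{z0}$ by a 0 and $p^t_{z1}$ by a 1. This is possible as long as no count is negative. The formulas define the integers $p^t_s$ in any case.

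**Theorem** ([1, Theorem 3.2]). *For every input and every $\beta\in(0,1)$, with probability at least $1-\beta$,*
$$\max_{s,t}\big|p^t_s-(C^t_s+n_{\rm pad})\big|\;\le\;\lambda:=\Big(\sqrt{\frac R\rho}+\frac1{\sqrt2}\Big)\sqrt{\log\frac{2^kR}{\beta}}.$$

In particular, if $n_{\rm pad}\ge\lambda$, then with this probability no count is negative and the algorithm succeeds.

### Previous work

The only earlier proof I know is the one in [1]. It expands the error in one bin after $r$ updates into exponentially many Gaussian terms, random signs and correlated indicators, and checks the expansion by induction. It then estimates the Gaussian and rounding parts separately, and recombines them using a theorem on sums of dependent subgaussian variables. Three of its steps are not valid as written (see the appendix).

### What is new

The contribution is the proof. It needs no expansion and no record of how errors in different bins depend on each other.

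- Section 2 replaces the published argument by a one-step induction. This already gives the standard two-sided subgaussian bound.
- Section 3 obtains the exact constant $\lambda$. The main task there is to remove the usual factor 2 in a two-sided tail bound, which [1] drops without justification.

The only fact about discrete Gaussians that we import, also used in [1], is
$$\mathbb E\,e^{\theta N}\le e^{\sigma^2\theta^2/2}\qquad(\theta\in\mathbb R).\tag{2}$$
After completing the square, this is the standard inequality $\sum_{j\in\mathbb Z} e^{-(j-\mu)^2/2\sigma^2}\le\sum_{j\in\mathbb Z} e^{-j^2/2\sigma^2}$ for real $\mu$ [2, Lemma 6].

The recursion (3) below, and the observation that the Gaussian variance is constant in time, come from [1]. The sum-of-squares identity in Lemma 1 is familiar from randomized load balancing; see Sauerwald and Sun [4]. Lemma 2 is a lattice analogue of Huber's halved Chernoff bound [3].

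## 2. Errors do not accumulate

Let $X^t_s=p^t_s-C^t_s-n_{\rm pad}$ be the error, an integer. Then $X^k=N^k$. For $t>k$, the true counts and the padding cancel in $\Delta_z$ by (1), which gives
$$X^t_{z0}=A_z+W_z,\qquad X^t_{z1}=A_z-W_z,\tag{3}$$
where
$$A_z=\frac{X^{t-1}_{0z}+X^{t-1}_{1z}}2,\qquad G_z=\frac{N^t_{z0}-N^t_{z1}}2,\qquad W_z=G_z+b_z.$$
By "the past" we mean all noise and coins from rounds before $t$.

**Lemma 1.** *Let $v=\sigma^2+\frac12$. For every $t$ and every real vector $a$ indexed by $\{0,1\}^k$,*
$$\mathbb E\,e^{\langle a,X^t\rangle}\le e^{v\|a\|_2^2/2}.$$

*Proof.* For $t=k$, use (2) and independence.

Let $t>k$. Given the past and $N^t$, the term $b_z$ is either $0$ or a fair $\pm\frac12$. Its conditional moment generating function is therefore at most $\cosh(\theta/2)\le e^{\theta^2/8}$. Averaging over $N^t$ and using (2),
$$\mathbb E\big[e^{\theta W_z}\mid\text{past}\big]\le e^{\theta^2/8}\,e^{\sigma^2\theta^2/4}=e^{v\theta^2/4}.$$

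Put $a'_{0z}=a'_{1z}=(a_{z0}+a_{z1})/2$ and $d_z=a_{z0}-a_{z1}$. By (3) and the parallelogram law,
$$\langle a,X^t\rangle=\langle a',X^{t-1}\rangle+\sum_z d_zW_z,\qquad \|a'\|_2^2+\tfrac12\|d\|_2^2=\|a\|_2^2.$$
Given the past, the $W_z$ are independent, since they use disjoint noises and coins. Hence, by induction,
$$\mathbb E\,e^{\langle a,X^t\rangle}\le e^{v\|a'\|_2^2/2}\,e^{v\|d\|_2^2/4}=e^{v\|a\|_2^2/2}.\qquad\square$$

Chernoff's bound and a union bound now show that, with probability at least $1-\beta$,
$$\max_{s,t}|X^t_s|\le\sqrt{\Big(\frac R\rho+1\Big)\log\frac{2\cdot 2^kR}{\beta}}.$$
This is less than $2\lambda$. A reader who does not need the exact constant can stop here.

## 3. The exact constant

**Lemma 2.** *Let $N,N'$ be independent discrete Gaussians as above, and let $Y$ be either $N$ or $(N-N')/2$. For $u\in\{\frac12,1,\frac32,\dots\}$ and real $\theta$,*
$$\Pr[Y=u]+2\Pr[Y>u]\le\mathbb E\,e^{\theta(Y-u)}.$$

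*Proof.* Since $e^{\theta y}+e^{-\theta y}\ge2$, it suffices to show that
$$\Pr[Y=u+y]\le\Pr[Y=u-y]\qquad\text{for }y\in\{\tfrac12,1,\tfrac32,\dots\}.$$
For $Y=N$, this holds because the two values differ by an integer and $|u-y|\le u+y$.

For $Y=(N-N')/2$, the injection $(i,j)\mapsto(i-2y,\,j+2y)$ sends outcomes of $(N,N')$ with $Y=u+y$ to outcomes with $Y=u-y$. It preserves $i+j$ and does not increase $|i-j|$. So it does not increase $i^2+j^2$, and the image of an outcome is at least as likely as the outcome itself. $\square$

**Proof of the Theorem.** Put $x=\sqrt{2\log(2^kR/\beta)}$, so that $\lambda=(\sigma+\frac12)x$. Let $m$ be the least integer greater than $\lambda$.

Let $B_{t,s}$ be the event that $|X^t_s|\ge m$ while all errors in earlier rounds have absolute value at most $m-1$. If the bound in the Theorem fails, one of these $2^kR$ events occurs. So it suffices to prove
$$\Pr[B_{t,s}]\le e^{-x^2/2}.\tag{4}$$

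*The first round.* Since $x^2>2\log 2>1$, we have $m-\frac12>\sigma x$. Lemma 2 and (2), with $\theta=x/\sigma$, give
$$\Pr[B_{k,s}]=2\Pr\big[N>m-\tfrac12\big]\le e^{-x^2/2}.$$

*Later rounds.* Now $R\ge2$, so $x^2>2\log4$ and $x>\frac32$. Let $s$ be $z0$ or $z1$, and put
$$u=m-\tfrac12-A_z\in\tfrac12\mathbb Z.$$
The past determines $u$, and $u\ge\frac12$ on $B_{t,s}$.

By (3), $X^t_s$ is the random rounding of $A_z+Y$, where $Y=\pm G_z$ is independent of the past. Thus $X^t_s\ge m$ holds always if $Y>u$, with probability $\frac12$ if $Y=u$, and never if $Y<u$. Also, negating all noises and coins negates all errors, so the two signs of $X^t_s$ contribute equally to $B_{t,s}$. Lemma 2 and (2) therefore give, for every $\theta\ge0$,
$$\Pr[B_{t,s}]\le2\Pr\big[X^t_s\ge m,\ u\ge\tfrac12\big]\le e^{\sigma^2\theta^2/4}\;\mathbb E\big[e^{-\theta u}\,\mathbf 1_{u\ge1/2}\big].\tag{5}$$
By Lemma 1, $\mathbb E\,e^{\theta A_z}\le e^{v\theta^2/4}$. We insert this into (5) in one of two ways.

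**If $\sigma\ge\frac23$,** drop the indicator to get
$$\Pr[B_{t,s}]\le\min_{\theta\ge0}\,e^{(\sigma^2+v)\theta^2/4-\theta(m-1/2)}=\exp\Big(-\frac{(m-\frac12)^2}{2(\sigma^2+\frac14)}\Big).\tag{6}$$
Since $x>\frac32$, we have $m-\frac12>(\sigma+\frac16)x$. Since $\sigma\ge\frac23$, we have $(\sigma+\frac16)^2\ge\sigma^2+\frac14$. So (4) follows.

**If $\sigma\le\frac23$,** note that $u\ge\frac12$ implies $u\ge\frac12(u+\frac12)=\frac12(m-A_z)$. Hence
$$\Pr[B_{t,s}]\le\min_{\theta\ge0}\,e^{(4\sigma^2+v)\theta^2/16-\theta m/2}=\exp\Big(-\frac{m^2}{5\sigma^2+\frac12}\Big).$$
Here $m>(\sigma+\frac12)x$, and $\sigma\le\frac23$ gives $5\sigma^2+\frac12\le2(\sigma+\frac12)^2$. So (4) follows again. $\blacksquare$

## 4. Consequences and complements

Nothing in this section is needed for the Theorem.

**A sharper bound.** Inequality (6) holds for every $\sigma>0$ and every integer $m\ge1$, and the first round needs only $m-\frac12\ge\sigma x$. So the Theorem also holds with $\lambda$ replaced by
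$$\frac12+\sqrt{\Big(\frac R\rho+\frac12\Big)\log\frac{2^kR}\beta}.$$
This is smaller than $\lambda$ whenever $R\ge2$ and $\sigma\ge\frac23$.

**Linear queries.** Lemma 1 controls all linear combinations of bins. For any fixed weight vector $w$, with probability at least $1-\beta$,
$$\max_t|\langle w,X^t\rangle|\le\|w\|_2\sqrt{(R/\rho+1)\log(2R/\beta)}.$$

**Error in fractions** ([1, Corollary 3.3]). Take $n_{\rm pad}=\lfloor\lambda\rfloor$. The errors are integers, so on the event of the Theorem we have $0\le p^t_s-C^t_s\le2\lambda$. The synthetic population $n^*=\sum_sp^t_s$ then satisfies $0\le n^*-n\le2^{k+1}\lambda$, and
$$\Big|\frac{p^t_s}{n^*}-\frac{C^t_s}n\Big|\le\frac{p^t_s-C^t_s}{n^*}+\frac{C^t_s}{n}\cdot\frac{n^*-n}{n^*}\le\frac{2\lambda}n\Big(1+\frac{2^kC^t_s}n\Big).$$

**Cumulative queries** ([1, Theorem 4.4]). The argument for the other accuracy theorem of [1] can also be condensed. Let $S^t_b$ count the people with at least $b$ ones by time $t$. For $1\le b\le t$, let $\tilde S^t_b$ be its estimate from the $b$-th private counter. The synthetic counts are
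$$\hat S^t_b=f\big(\tilde S^t_b,\hat S^{t-1}_b,\hat S^{t-1}_{b-1}\big),\qquad f(y_1,y_2,y_3)=\min\{\max\{y_1,y_2\},y_3\},$$
with the exact boundary values $\hat S^t_0=n$ and $\hat S^t_b=0$ for $b>t$.

The true counts satisfy $S^t_b=f(S^t_b,S^{t-1}_b,S^{t-1}_{b-1})$, and $f$ is 1-Lipschitz in the maximum norm. Induction on $t$ gives
$$\max_{b,t}|\hat S^t_b-S^t_b|\le\max_{b,t}|\tilde S^t_b-S^t_b|.$$
Suppose counter $b$ is within $\alpha_b$ at all times simultaneously, except with probability $\beta_b$. Then all synthetic fractions are within $\max_b\alpha_b/n$, except with probability $\sum_b\beta_b$.

## Appendix: three gaps in the published proof

These gaps affect only the argument in [1]. As shown above, its statement is correct.

1. **Independence.** The induction in [1] treats the two errors averaged in $A_z$ as independent. For $k=1$, the errors averaged at time 3 are $A+W$ and $A-W$ from time 2. At that time $A$ and $G$ have the same variance and $\mathbb E[Gb]=0$. The covariance of the two errors is therefore $\mathbb E[A^2]-\mathbb E[W^2]=-\mathbb E[b^2]<0$.

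2. **Rounding.** The accumulated rounding error is asserted to lie in $[-\frac12,\frac12]$. For $k=2$, after two consistency updates, it equals $\frac12+\frac12(\frac12+\frac12)=1$ with positive probability.

3. **Two-sided tails.** The bound $\Pr[|X|\ge y]\le e^{-y^2/2\tau^2}$ is deduced from $X$ being subgaussian with variance proxy $\tau^2$. In general a factor 2 is needed. A uniform random sign, with $y=\tau=1$, violates the bound without it.

Lemma 1 makes the first two assertions unnecessary, and Section 3 replaces the third.
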